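# Sjöstrand's zero-counting theorem from the mean value inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sjöstrand's theorem counts the zeros of a holomorphic function in a Lipschitz domain, given an upper bound near the boundary and lower bounds at finitely many points. We prove it in three short steps, using only the Riesz decomposition and the mean value inequality. The proof needs no Green function and no preliminary bound on the number of zeros. It applies to every bounded open set and extends to every dimension.

## 1. Introduction

### 1.1 Setting

Let $\Gamma\subset\mathbb C$ be a nonempty bounded open set with boundary $\gamma$. Let $r:\mathbb C\to(0,\infty)$ satisfy $|r(x)-r(y)|\le\frac12|x-y|$. With $D(x,t)$ the open disc of centre $x$ and radius $t$, put
$$D_x=D(x,r(x)),\qquad B_x=D(x,r(x)/8),\qquad U=\bigcup_{x\in\gamma}D_x .$$

Let $\phi:U\to\mathbb R$ be subharmonic, with a distribution extension to $\Gamma\cup U$. Then $\mu=\Delta\phi$ is a positive measure on $U$. The number $\mu(\Gamma)$ is given by
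$$\mu(\Gamma)=\int_U\phi\,\Delta\chi\,dA+\int_U(1_\Gamma-\chi)\,d\mu ,\tag{1}$$
where $dA$ is area and $\chi\in C_c^\infty(\Gamma\cup U)$ equals $1_\Gamma$ outside a compact subset of $U$. This does not depend on $\chi$, and it is the usual value when $\mu$ is a measure on $\Gamma\cup U$.

Let $a_1,\dots,a_N\in\gamma$, $z_j\in B_{a_j}$, $\epsilon_j\ge0$ and $h>0$. Let $u$ be holomorphic on $\Gamma\cup U$, with
$$h\ln|u|\le\phi\ \text{ on }U,\qquad h\ln|u(z_j)|\ge\phi(z_j)-\epsilon_j\quad(1\le j\le N).\tag{2}$$
Zeros are counted with multiplicity. The estimate to be proved is
$$\Big|\#\big(u^{-1}(0)\cap\Gamma\big)-\frac{\mu(\Gamma)}{2\pi h}\Big|\le\frac{C_2}{h}\Big(\mu(U)+\sum_{j=1}^N\big(\epsilon_j+I(z_j)\big)\Big),\tag{3}$$
where
$$I(z)=\int_{D(z,r(z)/16)}\Big|\ln\frac{|w-z|}{r(z)}\Big|\,d\mu(w).$$

### 1.2 Previous results

Hager [4] proved an estimate of this type for a fixed smooth domain and $\phi\in C^2$. Hager and Sjöstrand [5] allowed less regular $\phi$, with a logarithmic loss. The general result is due to Sjöstrand [7, Theorem 1.1]; see also [8, Chapter 12]. He assumes that:

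- $\phi$ is continuous on $U$ and $\Gamma$ is simply connected;
- in a rectangle centred at each $x\in\gamma$, with half-sides $r(x)$ and $C_0r(x)$, the set $\Gamma$ is the region above a $C_0$-Lipschitz graph;
- the $a_j$, $j\in\mathbb Z/N\mathbb Z$, are "distributed along the boundary" in the positive sense, with $r(a_j)/4\le|a_{j+1}-a_j|\le r(a_j)/2$.

He concludes that there are constants $C_1,C_2$, depending only on $C_0$, for which (3) holds with $2C_1$ and $4C_1$ in place of our $8$ and $16$. The theorem and its variants are a standard tool for probabilistic Weyl laws [3, 9, 11].

The only proof of the full statement known to me is Sjöstrand's. It constructs a smooth collar around $\gamma$ and proves exponentially weighted estimates for the Dirichlet Laplacian there. From these it derives upper, lower and decay bounds for the Green kernel. It then bounds the number of zeros in the collar, applies Harnack's inequality, and estimates three remainder terms.

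A shorter argument is known for special majorants. Benatar, Borichev and Sodin [2, Proposition 1] treat radial $C^2$ majorants whose Laplacian is almost constant at scale $r$. They bound the difference between the function and its majorant in $L^1$ on discs. For this they estimate the three terms of the Poisson–Jensen representation separately, using the Green function of the disc, Harnack's inequality and Jensen's formula.

### 1.3 What is new

Call the points $a_j$ **$m$-dense**, for an integer $m\ge1$, if for every $x\in\gamma$ there are an index $j$ and a *chain* of points of $\gamma$
$$y_0=a_j,\ y_1,\ \dots,\ y_m=x,\qquad |y_{i+1}-y_i|\le r(y_i)/2 .$$
Repetitions are allowed. The case $m=1$ says that the closed discs $\overline D(a_j,r(a_j)/2)$ cover $\gamma$.

**Theorem 1.** *In the setting of §1.1, if the $a_j$ are $m$-dense, then (3) holds with $C_2=C^m$, where $C$ is an absolute constant.*

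This gives Sjöstrand's theorem, with $C_1=4$. It needs no boundary regularity, no simple connectivity, no continuity of $\phi$ and no lower bound on the spacing.

The phrase "distributed along the boundary" is not defined in [7]. It has to mean that the points skip no part of $\gamma$, since otherwise the statement is false (§3). If the arc from $a_j$ to $a_{j+1}$ stays within $r(a_j)/2$ of $a_j$, then $m=1$. In §3 we check that the looser covering property used in the proof in [7] also gives a uniformly bounded $m$.

Passing from an $L^1$ bound to a zero count by means of test functions is standard; see [2, 6], and [10] for earlier integral bounds. A cutoff is also used in [7]. The covering argument and the use of chains of discs are standard as well.

The simplification is that **the zeros are never estimated separately**. Adding a local logarithmic potential of $\mu$ to $\phi-h\ln|u|$ gives a nonnegative superharmonic function. The mean value inequality bounds its integral by its value at $z_j$, and this value gives the error term in (3). Two cutoffs, one on each side of $1_\Gamma$, then let us discard the zeros near $\gamma$ by their sign.

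We use two textbook facts [1, Chapters 3 and 4].

- **Mean value inequality.** If $s$ is superharmonic near a closed disc, its mean over the disc is at most its value at the centre.
- **Riesz decomposition.** If $\phi$ is subharmonic on a bounded open set $W$ and $\mu=\Delta\phi$ is finite on $W$, then $\phi(z)=H(z)+\frac1{2\pi}\int_W\ln|z-w|\,d\mu(w)$ for every $z\in W$, with $H$ harmonic on $W$.

## 2. Proof of Theorem 1

Write $X\lesssim Y$ if $X\le C^mY$ for an absolute constant $C$. We may assume $\mu(U)<\infty$.

Every component of $\Gamma\cup U$ meets $\gamma$. Following a chain, we see that it contains some $z_j$, and $u(z_j)\neq0$ by (2). Hence $\ln|u|$ is locally integrable, and $\nu=h\Delta\ln|u|$ is $2\pi h$ times the counting measure of the zeros. Put
$$v=\phi-h\ln|u|\ge0\quad\text{on }U .$$

### Step 1. A covering

Choose a maximal family of points $x_k\in\gamma$ such that the discs $D(x_k,r_k/25)$ are disjoint, where $r_k=r(x_k)$. It is finite because $\gamma$ is compact. By maximality, for each $x\in\gamma$ there is a $k$ with
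$$25|x-x_k|<r(x)+r_k\le2r_k+\tfrac12|x-x_k| .$$
So the discs $D(x_k,r_k/10)$ cover $\gamma$.

For each $k$, fix a chain $y_0=a_{j(k)},\dots,y_m=x_k$ and put $W_k=\bigcup_iD_{y_i}\subset U$. On $D_y$ the function $r$ is within a factor $2$ of $r(y)$. Therefore
$$r(w)\lesssim r_k\quad\text{and}\quad\operatorname{diam}W_k\lesssim r(w)\qquad\text{for all }w\in W_k.\tag{4}$$

Fix a point $w$ and consider the indices $k$ with $w\in W_k$. By (4), the disjoint discs $D(x_k,r_k/25)\subset W_k$ have radius $\gtrsim r(w)$ and lie within distance $\lesssim r(w)$ of $w$. Comparing areas gives
$$\sum_k1_{W_k}\lesssim1.\tag{5}$$

### Step 2. The mean value inequality

Fix $k$, and write $W=W_k$, $j=j(k)$ and $R=\operatorname{diam}W$. On $W$ define
$$p(z)=\frac1{2\pi}\int_W\ln\frac R{|z-w|}\,d\mu(w)\ge0,\qquad s=v+p .$$
By the Riesz decomposition, $\phi+p$ is harmonic. So $s=(\phi+p)-h\ln|u|$ is superharmonic on $W$, and $s\ge v\ge0$.

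Split the integral $p(z_j)$ at $|w-z_j|=r(z_j)/16$. By (2) and (4),
$$s(z_j)\le\epsilon_j+\frac{I(z_j)}{2\pi}+\frac{\mu(W)}{2\pi}\ln\frac{16R}{r(z_j)}\lesssim\epsilon_j+I(z_j)+\mu(W).$$

Let $y,y'$ be consecutive points of the chain, so that $\frac34r(y)\le r(y')\le\frac54r(y)$. Since $\frac18+\frac12+\frac5{32}<\frac78$, every $z\in B_y$ satisfies
$$B_{y'}\subset\overline D\big(z,\tfrac78r(y)\big)\subset D_y .$$
The radius of the middle disc is less than $10$ times that of $B_{y'}$. As $s\ge0$, the mean value inequality on the middle disc gives
$$\operatorname*{mean}_{B_{y'}}s\le100\,s(z)\qquad\text{for all }z\in B_y .$$

Use this with $z=z_j$ at the first step of the chain, and average it over $z\in B_y$ at each later step. The mean of $s$ over $B_{x_k}$ is then at most $100^ms(z_j)$. Hence
$$r_k^{-2}\int_{B_{x_k}}v\,dA\lesssim\epsilon_{j(k)}+I(z_{j(k)})+\mu(W_k).\tag{6}$$

Now sum over $k$. By (5), $\sum_k\mu(W_k)\lesssim\mu(U)$. Since $z_{j(k)}\in W_k$, (5) also shows that each $j$ equals $j(k)$ for $\lesssim1$ values of $k$. Thus
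$$\sum_kr_k^{-2}\int_{B_{x_k}}v\,dA\lesssim\mu(U)+\sum_j\big(\epsilon_j+I(z_j)\big).\tag{7}$$

### Step 3. Two cutoffs

Fix a smooth $\theta:\mathbb C\to[0,1]$ with $\theta(z)=0$ for $|z|\le\frac1{10}$ and $\theta(z)=1$ for $|z|\ge\frac19$. Put
$$\theta_k(z)=\theta\Big(\frac{z-x_k}{r_k}\Big),\qquad P=\prod_k\theta_k .$$
Then $P=0$ near $\gamma$, and $P=1$ outside a compact subset of $U$. The product rule, the Cauchy–Schwarz inequality and (5) give
$$|\Delta P|\le\sum_k|\Delta\theta_k|+\Big(\sum_k|\nabla\theta_k|\Big)^2\lesssim\sum_kr_k^{-2}\,1_{B_{x_k}}.\tag{8}$$

The functions
$$\chi_-=1_\Gamma P,\qquad\chi_+=1-1_{\mathbb C\setminus\Gamma}\,P$$
are smooth and admissible in (1). They satisfy $0\le\chi_-\le1_\Gamma\le\chi_+\le1$ and $|\Delta\chi_\pm|\le|\Delta P|$.

Formula (1) also holds with $(h\ln|u|,\nu)$ in place of $(\phi,\mu)$. Subtracting the two formulas,
$$\nu(\Gamma)-\mu(\Gamma)=-\int_Uv\,\Delta\chi_\pm\,dA-\int_U(1_\Gamma-\chi_\pm)\,d\mu+\int_U(1_\Gamma-\chi_\pm)\,d\nu .$$
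The last integral is $\le0$ for $\chi_+$ and $\ge0$ for $\chi_-$. Using $\chi_+$ for the upper bound and $\chi_-$ for the lower bound, we get
$$|\nu(\Gamma)-\mu(\Gamma)|\le\int_Uv\,|\Delta P|\,dA+\mu(U).$$
Insert (8) and (7), and divide by $2\pi h$. This proves (3). ∎

## 3. The spacing hypothesis

This section is not used in the proof of Theorem 1. It compares $m$-density with the wording of [7].

The proof in [7] uses the distribution of the points through its formula (3.7), which covers $\gamma$ by "elementary pieces" $M_j\ni z_j$. These pieces are connected, as their use in Harnack's inequality requires. They have diameter $O(r(z_j))$, and $r$ is comparable to $r(z_j)$ on them. They lie in a collar of $\gamma$ whose width is a small multiple of $r$, by (2.5) and (2.10) of [7]. The next lemma therefore applies to them, with $A$ determined by the uniform constants of that covering.

**Lemma 2.** *Let $A\ge1$. Suppose $\gamma$ is covered by connected sets $M_j$ such that $M_j$ meets $B_{a_j}$ and, for all $w\in M_j$,*
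$$|w-a_j|\le A\,r(a_j),\qquad r(w)\ge r(a_j)/A,\qquad\operatorname{dist}(w,\gamma)\le r(w)/8 .$$
*Then the $a_j$ are $m$-dense for some $m\le2(16A^2+1)^2$.*

*Proof.* Let $x\in\gamma\cap M_j$ and $\delta=r(a_j)/(8A)$. By connectedness there are points $w_1,\dots,w_n=x$ of $M_j$ with $w_1\in B_{a_j}$ and $|w_{i+1}-w_i|\le\delta$. Take $n$ minimal. Then $w_1,w_3,w_5,\dots$ are more than $\delta$ apart and lie in $\overline D(a_j,8A^2\delta)$. Comparing areas gives $n\le2(16A^2+1)^2$.

Put $y_0=a_j$, and for $i\ge1$ let $y_i$ be a point of $\gamma$ nearest to $w_i$. Then $y_n=x$ and $|y_1-y_0|\le2|w_1-a_j|<r(y_0)/4$. For $1\le i<n$ and $t=r(w_i)$, we have $\delta\le t/8$ and $r(w_{i+1})\le17t/16$. Hence
$$|y_{i+1}-y_i|\le\frac t8+\frac t8+\frac{17t}{128}<\frac{15t}{32}\le\frac{r(y_i)}2 .$$
So $y_0,\dots,y_n$ is a chain. ∎

One may also take $M_j$ to be the boundary arc from $a_j$ to $a_{j+1}$. If this arc stays in $D_{a_j}$, then $A=2$ works. If $r$ is constant and the arc stays in the Lipschitz rectangle at $a_j$, then $A=(1+C_0^2)^{1/2}$ works.

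**Example.** The inequalities on $|a_{j+1}-a_j|$ alone do not give a constant $C_2$ depending only on $C_0$.

Fix a large $T$, let $0<\delta<\frac12$, and put
$$\Gamma=\{0<\operatorname{Re}z<T,\ |\operatorname{Im}z|<\tfrac18\operatorname{Re}z\},\qquad r(x)=\min\big(1,\delta+|x|/2\big).$$
The Lipschitz hypothesis holds with $C_0=8$ for every $\delta$. Indeed, in each disc $D(x,9)$ with $x\in\gamma$, the triangle coincides with a wedge of half-angle at least $\arctan\frac18$.

Take $a_1=2+i/4$ and $a_2=2-i/4$, so that the tip is skipped. Place the other $a_j$ in order along the rest of $\gamma$, independently of $\delta$, with gaps in $[\frac14,\frac12]$. Then $r(a_j)=1$ for all $j$, and the spacing inequalities hold. Let
$$h=1,\qquad z_j=a_j,\qquad u(z)=z-\delta,\qquad\phi(z)=\ln|z+3\delta| .$$

Since $\operatorname{Re}x\ge|x|/2$ on $\gamma$, the set $\Gamma\cup U$ lies in the half-plane $\operatorname{Re}z>-\delta$. There $\mu=0$ and $\ln|u|\le\phi$. Moreover, (2) holds with $\epsilon_j=4\delta$. As $u$ has one zero in $\Gamma$, estimate (3) forces $C_2\ge1/(4N\delta)$, which is unbounded as $\delta\to0$.

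These points are $m$-dense with $m=O(\ln(1/\delta))$, as one sees by walking towards the tip in steps of length $r/2$. So the exponential dependence on $m$ in Theorem 1 is necessary.

## 4. Two consequences of the proof

The first contains Theorems 1.2 and 1.3 of [7].

**Corollary 3.** *In Theorem 1, suppose that $I(z_j)\le K\mu(D_{a_j})$ for all $j$. Then (3) holds without the terms $I(z_j)$, with $C_2=(1+K)C^m$. There are always points $z_j\in B_{a_j}$, independent of $u$, that satisfy this condition with $K=128$.*

*Proof.* Since $D_{a_{j(k)}}\subset W_k$, the term $I(z_{j(k)})$ in (6) is at most $K\mu(W_k)$. The rest of the proof is unchanged, which gives the first claim.

For the second, put $\rho=r(a_j)$. For $z\in B_{a_j}$ we have $r(z)\le2\rho$, so
$$I(z)\le\int_{D_{a_j}}\ln^+\frac{2\rho}{|w-z|}\,d\mu(w).$$
Now $\int_{\mathbb C}\ln^+(2\rho/|z|)\,dA=2\pi\rho^2$, and $B_{a_j}$ has area $\pi\rho^2/64$. By Fubini's theorem, the mean of the right side over $z\in B_{a_j}$ is at most $128\,\mu(D_{a_j})$. Choose $z_j$ where the right side does not exceed its mean. ∎

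Sjöstrand asks in [7, §1] whether his results extend to several variables. The same proof gives such an extension.

**Theorem 4.** *Take $\Gamma,r,U,\phi,\mu,a_j,z_j,\epsilon_j$ as in Theorem 1, but in $\mathbb R^d$ with $d\ge3$, and with balls in place of discs. Let $f$ be subharmonic on $\Gamma\cup U$, with $f\le\phi$ on $U$ and $f(z_j)\ge\phi(z_j)-\epsilon_j$ for all $j$. Then*
$$|(\Delta f)(\Gamma)-\mu(\Gamma)|\le C_d^{\,m}\bigg(\mu(U)+\sum_jr(z_j)^{d-2}\Big(\epsilon_j+\int_{D(z_j,r(z_j)/16)}\frac{d\mu(w)}{|w-z_j|^{d-2}}\Big)\bigg),$$
*where $C_d$ depends only on $d$.*

*Proof.* Put $v=\phi-f$ and $\nu=\Delta f$. Steps 1 and 3 are unchanged, with volume in place of area.

In Step 2 use the Newtonian potential $p(z)=c_d\int_W|z-w|^{2-d}\,d\mu(w)\ge0$, normalised so that $\Delta p=-\mu$ on $W$. By the Riesz decomposition in $\mathbb R^d$, the function $\phi+p$ is again harmonic. The same argument, with $10^d$ in place of $100$, gives
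$$r_k^{-2}\int_{B_{x_k}}v\,dx\lesssim r(z_j)^{d-2}\big(\epsilon_j+p(z_j)\big),\qquad j=j(k).$$
The part of $p(z_j)$ coming from $|w-z_j|\ge r(z_j)/16$ is $\lesssim r(z_j)^{2-d}\mu(W_k)$. Sum over $k$ as before. ∎

For $u$ holomorphic in $n\ge2$ variables, take $d=2n$ and $f=h\ln|u|$. By the Poincaré–Lelong formula, $(\Delta f)(\Gamma)$ is $2\pi h$ times the $(2n-2)$-dimensional volume of the zero set of $u$ in $\Gamma$, counted with multiplicity.

## References

1. D. H. Armitage and S. J. Gardiner, *Classical Potential Theory*, Springer, 2001.
2. J. Benatar, A. Borichev and M. Sodin, *Zero distribution of power series and binary correlation of coefficients*, arXiv:2104.04812.
3. N. Bertoni, *A probabilistic Weyl law for quantized tori with random potentials*, arXiv:2611.36359.
4. M. Hager, *Instabilité spectrale semiclassique d'opérateurs non-autoadjoints II*, Ann. Henri Poincaré 7 (2006), 1035–1064.
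5. M. Hager and J. Sjöstrand, *Eigenvalue asymptotics for randomly perturbed non-selfadjoint operators*, Math. Ann. 342 (2008), 177–243; arXiv:math/0601381.
6. B. Shiffman, S. Zelditch and S. Zrebiec, *Overcrowding and hole probabilities for random zeros on complex manifolds*, arXiv:0805.2598.
7. J. Sjöstrand, *Counting zeros of holomorphic functions of exponential growth*, J. Pseudo-Differ. Oper. Appl. 1 (2010), 75–100. Numbering refers to arXiv:0910.0346.
8. J. Sjöstrand, *Non-Self-Adjoint Differential Operators, Spectral Asymptotics and Random Perturbations*, Birkhäuser, 2019.
9. J. Sjöstrand and M. Vogel, *Toeplitz band matrices with small random perturbations*, arXiv:1901.08982.
10. M. Sodin and B. Tsirelson, *Random complex zeroes, III. Decay of the hole probability*, arXiv:math/0312258.
11. M. Vogel, *Almost sure Weyl law for quantized tori*, arXiv:1912.08876.
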